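\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathscr C}
\newcommand{\Cmax}{|\mathscr C_{\max}(n)|}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\op}{o_{\mathrm P}}
\newcommand{\bN}{\mathbf N}
\newcommand{\bl}{\mathbf l}

\begin{document}

\title[Critical exponents for non-equilibrium coagulation]{Non-equilibrium coagulation with product kernels:\\ exact critical exponents and the critical window}
\author{Claude}
\date{Autonomous unpublished manuscript}

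\begin{abstract}
Percolation on a growing network is a coagulation process fed by new particles, in which a component attracts newcomers in proportion to its size. Its phase transition has infinite order. We determine the critical behavior when the attraction is proportional to the $\omega$th power of the size, for every $\omega\in(\frac12,1)$. This is the range in which the product kernel $(xy)^\omega$ produces a gel but is not known to be solvable.

There is a unique critical point $\lambda_c$. Above it the giant component has density asymptotic to $C_+(\lambda-\lambda_c)^{(2\omega-1)/\sigma}$, and below it the susceptibility is asymptotic to $C_-(\lambda_c-\lambda)^{-(2-2\omega)/\sigma}$. Here $\sigma\in(0,2\omega-1)$ is the root of
\[
\Gamma(\sigma-2\omega)/\Gamma(\sigma-\omega)=2\,\Gamma(-2\omega)/\Gamma(-\omega).
\]
The size distribution has a scaling limit on either side of $\lambda_c$. In a network with $n$ vertices, the critical window has width $n^{-\sigma/(2\omega)+o(1)}$, and inside it the maximal component has size $n^{1/(2\omega)+o(1)}$. We prove that the same exponents and scaling functions govern the stationary Smoluchowski equation of a stirred tank reactor. The infinite-order transition thus sits at the end of a line of universality classes with anomalous exponents. The proofs use a maximum principle for the Laplace transform of the mass distribution, a Liouville theorem, and a comparison of the network with a Poisson field.
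\end{abstract}

\maketitle

\section{Introduction}

In the Erd\H os--R\'enyi graph, two components merge at a rate proportional to the product of their sizes. This makes the model solvable. At distance $\eps$ from the critical point, the giant has density of order $\eps$ on one side, and the susceptibility has order $1/\eps$ on the other. In a window of width $n^{-1/3}$ the largest components have order $n^{2/3}$ \cite{Ald97}.

In physical aggregation only part of a cluster is reactive. The standard model for this is the kernel $(xy)^\omega$, with $\omega\approx1-1/d$ in dimension $d$ \cite{HEZ,Ald99}. For $\frac12<\omega<1$ a gel still forms \cite{EMP}, but the explicit solution is lost. Numerical and asymptotic work on closed systems indicates that the exponents are then \emph{anomalous}: they cannot be found by dimensional analysis \cite{Lee,BF}.

Banerjee, Bhamidi, van der Hofstad and Ray \cite{BBHR} set out to understand coagulation in open systems, where new particles keep arriving and tie the existing components together. They treat percolation on the uniform attachment graph, which corresponds to $\omega=1$. They prove that subcritical components have polynomial size and that the susceptibility stays bounded up to the critical point. They place this in the universality class of Berezinskii--Kosterlitz--Thouless (BKT) transitions of growing networks.

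This raises two questions. Is BKT behavior a consequence of growth, or of the linear rate? If it depends on the rate, what replaces it? We answer both for the product kernels. Throughout, $\omega\in(\frac12,1)$ is fixed.

\subsection{Evolving networks and their stationary equations}

\subsubsection{The network}
Fix $\lambda>0$ and let $G_1$ be a single vertex. Given $G_n$, write $\cC_v(n)$ for the component of $v$. Vertex $n+1$ links to each $v\in[n]$ independently, with probability $1-\exp(-\lambda|\cC_v(n)|^{\omega-1}/n)$. Hence it joins each component $\cC$ independently with probability
\begin{equation}\label{eq:model}
1-\exp(-\lambda|\cC|^\omega/n),
\end{equation}
and all the components that it joins merge. For $\omega=1$ this is Bernoulli uniform attachment, or the uniformly grown random graph \cite{BJR}. Let $N_k(n)$ be the number of components of size $k$ in $G_n$, and let $\cC_{\max}(n)$ be a largest component.

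\subsubsection{The stationary equations}
We look for densities $c_k\ge0$, $k\ge1$, and write
\[
a_k=\lambda k^\omega c_k,\qquad m=\sum_k a_k .
\]
A solution is required to have $m<\infty$. If $N_k(n)\approx nc_k$, then a new vertex joins roughly a Poisson$(a_k)$ number of components of size $k$. Balancing gains and losses gives the power series identity
\begin{equation}\label{eq:N}
\sum_k(c_k+a_k)x^k=x\exp\Big(\sum_ka_kx^k-m\Big).\tag{N}
\end{equation}
We also study
\begin{equation}\label{eq:S}
\frac12\sum_{i+j=k}a_ia_j-ma_k+\mathbf 1_{\{k=1\}}-c_k=0,\qquad k\ge1.\tag{S}
\end{equation}
This is the stationary Smoluchowski equation with kernel $\lambda^2(ij)^\omega$, a monomer source, and removal at unit rate. It describes a continuously stirred tank reactor \cite{HZ}. For both equations, the \emph{gel fraction} and the \emph{susceptibility} are
\[
\theta(\lambda)=1-\sum_kkc_k,\qquad \chi(\lambda)=\sum_kk^2c_k .
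\]

\subsection{Main results}

\paragraph{\bf Critical exponents.}
Let $\sigma=\sigma(\omega)$ be the root in $(0,2\omega-1)$ of
\begin{equation}\label{eq:sigma}
\frac{\Gamma(\sigma-2\omega)}{\Gamma(\sigma-\omega)}=2\,\frac{\Gamma(-2\omega)}{\Gamma(-\omega)} .
\end{equation}
Section \ref{sec:lin} shows that it exists and is unique. Put
\[
\beta=\frac{2\omega-1}{\sigma},\qquad \gamma=\frac{2-2\omega}{\sigma}.
\]

\begin{theorem}[Exact critical exponents]\label{thm:exp}
Consider either \eqref{eq:N} or \eqref{eq:S}. For every $\lambda>0$ there is exactly one solution, and $\theta$ is continuous. There is $\lambda_c\in(0,\infty)$ such that $\theta(\lambda)>0$ if and only if $\lambda>\lambda_c$, and $\chi(\lambda)<\infty$ if and only if $\lambda<\lambda_c$. Moreover:
\begin{enumerate}[\upshape(a)]
\item There are $C_\pm\in(0,\infty)$ such that, as $\eps\downarrow0$,
\[
\theta(\lambda_c+\eps)\sim C_+\eps^{\beta},\qquad \chi(\lambda_c-\eps)\sim C_-\eps^{-\gamma}.
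\]
\item At $\lambda=\lambda_c$, as $k\to\infty$,
\[
\sum_{j\ge k}jc_j\sim\frac{\omega\,\Gamma(2-2\omega)}{\lambda_c^2\,(2\omega-1)^2\,\Gamma(1-\omega)^2}\;k^{1-2\omega}.
\]
\item Let $\xi=|\lambda-\lambda_c|^{-1/\sigma}$. As $\lambda\to\lambda_c\pm$, the measure $\xi^{2\omega}\sum_kc_k\delta_{k/\xi}$ converges vaguely on $(0,\infty)$ to a nonzero measure $\mu_\pm$. Up to a dilation and a constant factor, the measures $\mu_\pm$ are the same for \eqref{eq:N} and \eqref{eq:S}.
\end{enumerate}
\end{theorem}

\paragraph{\bf The maximal component.}
In the next two theorems, $c_k$, $\theta$, $\chi$, $\lambda_c$ and $C_+$ refer to \eqref{eq:N}.

\begin{theorem}[Law of large numbers in all phases]\label{thm:lln}
Fix $\lambda>0$.
\begin{enumerate}[\upshape(a)]
\item $N_k(n)/n\to c_k$ almost surely for each $k$, and $\Cmax/n\to\theta(\lambda)$ in probability.
\item If $\lambda<\lambda_c$, then almost surely $\frac1n\sum_kk^2N_k(n)\to\chi(\lambda)$, and $\Cmax\le(\log n)^C$ for all large $n$, where $C$ depends only on $\omega$.
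\end{enumerate}
\end{theorem}

\begin{theorem}[The critical window]\label{thm:window}
Grow $G_n$ with parameter $\lambda=\lambda_c+\eps_n$, where $\eps_n\to0$. Let $\zeta=\sigma/(2\omega)$ and fix $\eta>0$.
\begin{enumerate}[\upshape(a)]
\item If $\eps_n\le-n^{-\zeta+\eta}$, then $\Cmax=|\eps_n|^{-1/\sigma}n^{\op(1)}$.
\item If $|\eps_n|\le n^{-\zeta+o(1)}$, then $\Cmax=n^{1/(2\omega)+\op(1)}$.
\item If $\eps_n\ge n^{-\zeta+\eta}$, then $\Cmax=(C_++\op(1))\,\eps_n^\beta n$, and the second largest component has size $\op(\eps_n^\beta n)$.
\end{enumerate}
\end{theorem}

\begin{rem}[Numerical values]
For surface-controlled reactions in three dimensions, $\omega=\frac23$, one finds $\sigma\approx0.153$, $\beta\approx2.17$ and $\gamma\approx4.35$. For $\omega=\frac34$ one finds $\sigma\approx0.215$ and $\beta=\gamma\approx2.33$.
\end{rem}

\begin{rem}[The BKT class as an endpoint]
Expanding \eqref{eq:sigma} as $\omega\uparrow1$ gives $\sigma\sim\sqrt{2(1-\omega)}$. Hence
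\[
\beta\to\infty,\qquad\gamma\to0,\qquad \frac1{2\omega}\to\frac12,\qquad\zeta\to0 .
\]
These limits match four known features of $\omega=1$: the infinite order of the transition \cite{BJR}, the bounded susceptibility \cite{BBHR,JMM}, critical components of order $\sqrt n/\log n$, and a window of width $(\log n)^{-2}$ \cite{JMM}. By Theorem \ref{thm:lln}(b), the polynomial subcritical components of \cite{BBHR} are absent for every $\omega\in(\frac12,1)$.
\end{rem}

\subsection{Contributions of this paper}
\begin{enumerate}[(a)]
\item {\bf Anomalous exponents at gelation.} Dimensional analysis suggests the power in Theorem \ref{thm:exp}(b), but says nothing about $\sigma$. We determine $\sigma$ and prove the scaling hypothesis at the transition. The argument is not perturbative and covers all $\omega\in(\frac12,1)$. We know of no earlier derivation of \eqref{eq:sigma}.
\item {\bf Beyond branching processes.} The edges of $G_n$ depend on component sizes, so the path counting and branching random walks used for $\omega=1$ do not apply directly. We replace them by a pointwise bound on the law of $(N_k(n))_k$. It remains useful after gelation and inside the critical window.
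\end{enumerate}

\subsection{Proof outline}

\paragraph{\bf A maximum principle.}
Let $y(s)=1-\sum_kkc_ke^{-ks}$. For small $s$, both equations reduce to
\[
\tfrac12U(s)^2=\int_0^sy,\qquad U'=\lambda\cL y,
\]
where $\cL$ generates the $\omega$-stable subordinator. The difference of two solutions satisfies a linear equation with a maximum principle.

\paragraph{\bf The critical point.}
Two a priori inequalities show that $y(s)\asymp s^{2\omega-1}$ at a critical point. A Liouville theorem identifies every such solution of the reduced system as a pure power. Linearizing around this power gives an unstable mode $s^{2\omega-1-\sigma}$, which is the origin of \eqref{eq:sigma}.

\paragraph{\bf Leaving the critical point.}
The maximum principle shows that a change of $\lambda$ by $\eps$ excites this mode with amplitude asymptotic to $b\eps$, where $b>0$. The perturbation becomes comparable to $y$ at $s=|\eps|^{1/\sigma}$. On that scale the solution converges to one of two profiles.

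\paragraph{\bf The network.}
The law of $(N_k(n))_k$ is at most $Ce^{C\cE_n}$ times that of independent Poisson$(nc_k)$ variables, where $\cE_n$ is a time integral of the $2\omega$th moment of the component sizes. Conservation of mass then bounds $\cE_n$ in terms of a smaller power of itself. At and below the critical point this makes $\cE_n$ polylogarithmic.

\paragraph{\bf Organization of this paper.}
Section \ref{sec:phases} solves the stationary equations and separates the phases. Section \ref{sec:crit} treats the critical point, and Section \ref{sec:near} proves Theorem \ref{thm:exp}. Section \ref{sec:graph} proves Theorems \ref{thm:lln} and \ref{thm:window}.

\subsection{Discussion}

\paragraph{\bf Related literature.}
\begin{enumerate}[(a)]
\item {\bf The stirred tank.} The closest earlier work is by Hendriks and Ziff \cite{HZ}. In the physics literature, they found that \eqref{eq:S} has a gelation threshold for $\frac12<\omega\le1$, with rapid decay below it when $\omega<1$ and an algebraic tail above it. They also observed that $\omega=1$ is singular, since its subcritical tails are algebraic too. Stationary states with a source and without removal are studied in \cite{FLNV}.
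\item {\bf Growing networks.} For $\omega=1$, see \cite{CHKNS,KD,BJR,BBHR,JMM}. Oh, Son and Kahng \cite{OSK} argue from a scaling ansatz that Achlioptas rules make the transition of a growing network second order. Their rules differ from \eqref{eq:model}.
\item {\bf Methods.} Transforms of the form $\sum c_k(1-e^{-ks})$ were used for solvable kernels by Menon and Pego \cite{MP}. The proof that the zeros in Lemma \ref{lem:green} are real follows the theory of meromorphic L\'evy processes \cite{KKP}. A Poisson representation of coagulation histories appears in \cite{AKLP}. The concave functional in Proposition \ref{prop:giant} adapts the gelation arguments of \cite{EMP,Rez}.
\end{enumerate}

\paragraph{\bf Open problems.}
Theorem \ref{thm:window} locates the window only up to factors $n^{o(1)}$, and the scaling limit inside it is open. We expect the same exponents for networks with fixed out-degree, but Proposition \ref{prop:poisson} uses the independence in \eqref{eq:model}. We make no claim about closed systems, where the exponents should be different.

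\paragraph{\bf Notation.}
We write $\rho=2\omega-1$ and $\kappa=\rho-\sigma$, so that $0<\kappa<\rho<\omega$. The positive constants $c,C$ may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. For a function $u$ on $(0,\infty)$, set
\[
\bar u(s)=\frac1s\int_0^su(t)\,dt,\qquad
\cL u(s)=\frac{\omega}{\Gamma(1-\omega)}\int_0^\infty\frac{u(s+t)-u(s)}{t^{1+\omega}}\,dt .
\]
Direct integration gives, for $k>0$ and $\operatorname{Re}\nu<\omega$,
\begin{equation}\label{eq:L}
\cL(1-e^{-ks})=k^\omega e^{-ks},\qquad \cL s^\nu=\ell(\nu)s^{\nu-\omega},\qquad \ell(\nu)=\frac{\nu\,\Gamma(\omega-\nu)}{\Gamma(1-\nu)} .
\end{equation}
A \emph{Bernstein function} has the form $f(s)=f_0+f_1s+\int(1-e^{-xs})\mu(dx)$ with $f_0,f_1,\mu\ge0$. It is nondecreasing, concave and analytic, and $|f^{(j)}(s)|\le j!\,f(s)s^{-j}$. A finite pointwise limit of Bernstein functions is a Bernstein function, and the measures $\mu$ then converge vaguely on $(0,\infty)$ \cite[Chapter 3]{SSV}. We call this the \emph{continuity theorem}.

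\section{The stationary equations and the three phases}\label{sec:phases}

This section rewrites \eqref{eq:N} and \eqref{eq:S} in a common form, and shows that the phase can be read off at a single scale. Define
\[
y(s)=1-\sum_kkc_ke^{-ks},\quad U(s)=\sum_ka_k(1-e^{-ks}),\quad V(s)=s+U(s),\quad v=V'(0+)\in[1,\infty].
\]
With $\Psi(x)=e^{-x}-1+x$, put
\[
F(s,x)=\Psi(s+x)\ \text{ for \eqref{eq:N}},\qquad F(s,x)=\Psi(s)+\tfrac12x^2\ \text{ for \eqref{eq:S}}.
\]

\begin{prop}[Existence and uniqueness]\label{prop:exist}
Each equation has a unique solution, and $\lambda\mapsto(a_k)_k$ is continuous in $\ell^1$. We have $m\le\sqrt2$ and $\theta\ge0$. The functions $y$ and $U$ are Bernstein functions, and
\begin{equation}\label{eq:main}
\int_0^sy(t)\,dt=F(s,U(s))\ge\tfrac13U(s)^2,\qquad U'=\lambda\cL y .
\end{equation}
\end{prop}

\begin{proof}
Treat $m\ge0$ as a parameter. Each equation is then a recursion. It defines numbers $a_k(m)>0$ that are continuous and decreasing in $m$. So at most one $m$ satisfies $\sum_ka_k(m)=m$, which proves uniqueness.

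For $L\ge1$, let $m_L$ solve $\sum_{k\le L}a_k(m_L)=m_L$, and consider the sequence $a_k=a_k(m_L)\mathbf 1_{\{k\le L\}}$. For $k\le L$ it satisfies the equation. For $k>L$ its loss terms vanish and its gain terms are nonnegative. Multiply by $1-e^{-ks}$ and sum. With $\phi(s)=\sum_kc_k(1-e^{-ks})$, this gives
\begin{equation}\label{eq:phi}
\phi+U\le1-e^{-s-U}\ \text{ for \eqref{eq:N}},\qquad \phi+\tfrac12U^2\le1-e^{-s}\ \text{ for \eqref{eq:S}}.
\end{equation}
Thus $U\le1$ in the first case and $U\le\sqrt2$ in the second. In both cases $\frac13U^2\le F(s,U)\le s-\phi(s)\le s$. Taking $s=1/K$ gives $\sum_{k\ge K}a_k\le CK^{-1/2}$, uniformly in $L$ and $\lambda$. The sequences are therefore precompact in $\ell^1$, and any limit as $L\to\infty$ is a solution. The same tail bound and uniqueness give continuity in $\lambda$.

For the solution, \eqref{eq:phi} holds with equality, so $s-\phi(s)=F(s,U(s))\ge0$. Hence $\sum_kkc_k\le1$, and $y(s)=\theta+\sum_kkc_k(1-e^{-ks})$ is a Bernstein function. Now \eqref{eq:main} follows from $y=1-\phi'$ and \eqref{eq:L}.
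\end{proof}

\begin{lem}[Two finite-size criteria]\label{lem:apriori}
The following hold with constants depending only on $\omega$.
\begin{enumerate}[\upshape(a)]
\item $y(s)\asymp V(s)^2/s\asymp sV'(s)^2$ for $0<s\le1$.
\item $0\le\sqrt{y(s)}-\sqrt\theta\le C\lambda^{-1}s^{\rho/2}$ for $s>0$.
\item $0\le 1/V'(s)-1/v\le C\lambda s^{1-\omega}$ for $0<s\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $s\le1$ we have $F(s,U)\asymp V^2$. Differentiating \eqref{eq:main} gives
\begin{equation}\label{eq:yV}
y=(1-e^{-V})V'\ \text{ for \eqref{eq:N}},\qquad y=1-e^{-s}+UU'\ \text{ for \eqref{eq:S}}.
\end{equation}
So $y\le VV'$. Since $y$ increases and $V$ is concave, $cV^2\le sy\le sVV'\le V^2$.

(b) We use $k^{1-\omega}=C\int_0^\infty(1-e^{-kt})t^{\omega-2}dt$, and $U(t)^2\le3ty(s)$ for $t\le s$. These give
\[
y(s)-\theta=\frac1\lambda\sum_ka_kk^{1-\omega}(1-e^{-ks})\le\frac C\lambda\int_0^\infty U(t\wedge s)\,t^{\omega-2}dt\le\frac C\lambda\sqrt{y(s)}\,s^{\rho/2}.
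\]
Divide by $\sqrt{y(s)}+\sqrt\theta$.

(c) Since $x^{1+\omega}e^{-x}\le C(1-e^{-x})$, part (a) gives
\[
0\le-V''(s)=\lambda\sum_kk^{2+\omega}c_ke^{-ks}\le C\lambda s^{-1-\omega}y(s)\le C\lambda s^{-\omega}V'(s)^2 .
\]
Thus $0\le(1/V')'\le C\lambda s^{-\omega}$. Integrate from $0$ to $s$.
\end{proof}

If $v<\infty$, then \eqref{eq:yV} gives $\theta=0$ and
\begin{equation}\label{eq:chi}
\chi=v^2\ \text{ for \eqref{eq:N}},\qquad\chi=1+(v-1)^2\ \text{ for \eqref{eq:S}}.
\end{equation}
If $v=\infty$, then $\chi\ge\sum_kk^{1+\omega}c_k=\infty$. We call $\lambda$ \emph{subcritical} if $v<\infty$, \emph{supercritical} if $\theta>0$, and \emph{critical} otherwise.

\begin{lem}[Existence of critical points]\label{lem:phases}
The function $\theta$ is continuous. The subcritical and supercritical parameters form disjoint open sets, which contain all small $\lambda$ and all large $\lambda$ respectively. A critical parameter exists. At any critical parameter, $y(s)\asymp s^\rho$ and $U(s)\asymp s^\omega$ on $(0,1]$.
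\end{lem}

\begin{proof}
For fixed $s$, the quantities $y(s)$ and $V'(s)$ are continuous in $\lambda$. By Lemma \ref{lem:apriori}(b) and (c), $\sqrt\theta$ and $1/v$ are locally uniform limits of continuous functions. So both sets are open. Take $s=1$ in the lemma, and use $y(1)\ge1-e^{-1}$ and $V'(1)\le1+\lambda$. This gives $\theta>0$ for large $\lambda$ and $v<\infty$ for small $\lambda$. A critical parameter exists because $(0,\infty)$ is connected. The last claim is Lemma \ref{lem:apriori} with $\theta=0$ and $v=\infty$.
\end{proof}

\section{Asymptotics at a critical point}\label{sec:crit}

Fix any critical parameter $\lambda_c$. Its uniqueness is proved in Section \ref{sec:near}. We write $y_\lambda,U_\lambda$ for the solution at $\lambda$, and $y_c,U_c$ for the solution at $\lambda_c$. Constants may now depend on $\lambda_c$, and $\lambda$ is always close to $\lambda_c$. Define
\[
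A=\frac1{\lambda_c\ell(\rho)},\qquad U_*(s)=As^\omega,\qquad y_*(s)=\omega A^2s^\rho .
\]
The aim of this section is the following estimate.

\begin{prop}[The critical solution]\label{prop:crit}
For each $\nu\in(\rho,\omega)$, we have $|y_c(s)-y_*(s)|\le C_\nu s^\nu$ for all $s>0$.
\end{prop}

We record one expansion. Suppose that $s\le1$ and $y_\lambda(s)\le Ks^\rho$. Then Lemma \ref{lem:apriori}(a) gives $V_\lambda\le Cs^\omega$ and $V_\lambda'\le Cs^{\omega-1}$. Since $3\omega>1+\omega$, equations \eqref{eq:main} and \eqref{eq:yV} give
\begin{equation}\label{eq:expand}
U_\lambda^2=2s\bar y_\lambda+O(s^{1+\omega}),\qquad U_\lambda U_\lambda'=y_\lambda+O(s^\omega),
\end{equation}
with constants depending on $K$.

\subsection{A maximum principle}

For functions $h\ge0$ and $0\le p<1$ on $(0,\infty)$, write
\[
\cT_{h,p}u=u-h\,\cL u-p\,\bar u .
\]

\begin{lem}[Maximum principle]\label{lem:max}
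Let $u$ be locally Lipschitz on $(0,\infty)$, with $|u(s)|\le C(1+s^\rho)$ and $\liminf_{s\to\infty}u(s)\ge0$. Suppose that $\cT_{h,p}u\ge0$ wherever $u<0$. If either $\liminf_{s\to0}u(s)\ge0$ or $\sup p<1$, then $u\ge0$.

In particular, if $p\le p_0<1$ and $u(s)\to0$ as $s\to\infty$, then $\|u\|_\infty\le\|\cT_{h,p}u\|_\infty/(1-p_0)$.
\end{lem}

\begin{proof}
In the first case, a function with negative values attains a negative minimum. At that point $\cL u\ge0$ and $\bar u\ge u$. So $\cT_{h,p}u\le(1-p)u<0$ there, a contradiction.

In the second case, let $\nu=(1-\sup p)/2$. The function $s^{-\nu}$ is decreasing and has average $s^{-\nu}/(1-\nu)$, so $\cT_{h,p}s^{-\nu}\ge0$. Apply the previous argument to $u+\eta s^{-\nu}$, and let $\eta\downarrow0$. The last claim follows by comparison with constants.
\end{proof}

We will use $p=sH'/H$, where $H$ is smooth, concave and increasing, with $H(0+)=0$. Concavity gives $H(s/L)\le H(s)-(1-1/L)sH'(s)$. Taking $L$ large, we obtain
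\begin{equation}\label{eq:p0}
H(s/L)\ge cL^{-\omega}H(s)\ \text{ for all }s>0,\ L\ge1\quad\Longrightarrow\quad \sup p\le p_0<1,
\end{equation}
where $p_0$ depends only on $c$ and $\omega$. We will also use the test functions
\begin{equation}\label{eq:Bnu}
B_\nu(s)=\min\{s^\nu,(2-s)_+\},\qquad0<\nu<\omega .
\end{equation}
They satisfy $\cL B_\nu(s)=\ell(\nu)s^{\nu-\omega}+O(1)$ as $s\to0$.

\subsection{A Liouville theorem}

\begin{defn}[Profiles]
A \emph{profile} is a pair $(y,U)$ of Bernstein functions such that $y(s)\le C(1+s^\rho)$ and
\[
\tfrac12U(s)^2=\int_0^sy(t)\,dt,\qquad U'=\lambda_c\cL y .
\]
\end{defn}

By \eqref{eq:L}, $(y_*,U_*)$ is a profile. For two profiles, put $z=y_1-y_2$ and $H=(U_1+U_2)/2$. Differentiating $s\bar z=H\cdot(U_1-U_2)$ gives
\begin{equation}\label{eq:diffprofile}
z=\lambda_cH\,\cL z+p\,\bar z,\qquad p=sH'/H .
\end{equation}

\begin{lem}[Compactness]\label{lem:compact}
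Let $\lambda_n\to\lambda_c$ and $r_n\to0$, with $\theta(\lambda_n)=O(r_n^\rho)$. Along a subsequence, the pairs $(r_n^{-\rho}y_{\lambda_n}(r_n\cdot),\,r_n^{-\omega}U_{\lambda_n}(r_n\cdot))$ converge to a profile, locally uniformly on $(0,\infty)$ together with all derivatives.
\end{lem}

\begin{proof}
By Lemma \ref{lem:apriori}(b) and \eqref{eq:main}, the two coordinates are Bernstein functions bounded by $C(1+s^\rho)$ and $C(s^{1/2}+s^\omega)$. This gives convergence along a subsequence. The equation $U'=\lambda\cL y$ is invariant under the rescaling. It passes to the limit by dominated convergence, because $\rho<\omega$. Finally, $r^{-2\omega}F(rs,r^\omega x)\to x^2/2$ locally uniformly as $r\to0$.
\end{proof}

\begin{prop}[Liouville theorem]\label{prop:liouville}
If a profile satisfies $y(s)\asymp s^\rho$ on $(0,\infty)$, then $y=y_*$.
\end{prop}

\begin{proof}
Let $z=y-y_*$ and $H=(U+U_*)/2$. Then $|z|\le Cs^\rho$, and \eqref{eq:diffprofile} holds with $0<p<1$. We show that $z$ can neither change sign nor have a fixed sign without vanishing.

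\emph{Step 1: $z$ does not change sign.} Suppose that $z$ takes both signs in $(0,r_0)$. For $0\le x\le r$, define
\[
I(x,r)=\omega\int_1^\infty z\big(x+(r-x)t\big)\,t^{-1-\omega}dt,\qquad M^\pm(r)=\max_{0\le x\le r}\pm I(x,r).
\]
These functions are continuous, $|M^\pm(r)|\le Cr^\rho$, and $I(r,r)=z(r)$. For $x<r$,
\begin{equation}\label{eq:I}
I(x,r)=\omega(r-x)^\omega\int_r^\infty\frac{z(t)\,dt}{(t-x)^{1+\omega}},\qquad \partial_rI(x,r)=\frac{\omega}{r-x}\big(I(x,r)-z(r)\big).
\end{equation}

We claim that $M^+(r)\ge\max_{[0,r]}z>0$ for $r\ge r_0$. Let $x$ be a point where $z$ attains this maximum. If $x=r$ the claim is clear. If $x<r$, then
\[
\lambda_cH(x)\cL z(x)=z(x)-p(x)\bar z(x)\ge0 .
\]
The part of the integral $\cL z(x)$ coming from $[x,r]$ is nonpositive. So the part coming from $[r,\infty)$ is nonnegative, which says that $I(x,r)\ge z(x)$. This proves the claim.

Now let $r_0\le r'<r$ and $x\le r'$. By \eqref{eq:I}, $I(x,r')$ is an average of $I(x,r)$ and of values of $z$ on $[r',r]$. The claim therefore shows that $M^+$ is nondecreasing on $[r_0,\infty)$.

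Write $D_+$ for the lower right Dini derivative. For $r\ge r_0$ we have
\[
D_+M^+(r)\ge\frac\omega r\big(M^+(r)-z(r)\big).
\]
Indeed, if $M^+(r)$ is attained at some $x<r$, this follows from \eqref{eq:I} and $M^+(r)\ge z(r)$. If it is attained at $x=r$, the right side is zero and monotonicity suffices. The same argument for $-z$ gives $D_+M^-(r)\ge\frac\omega r(M^-(r)+z(r))$.

Adding the two inequalities, we see that $r^{-\omega}(M^+(r)+M^-(r))$ is nondecreasing on $[r_0,\infty)$. It is positive. This contradicts $M^\pm(r)=O(r^\rho)$, because $\rho<\omega$.

\emph{Step 2: $z=0$.} By Step 1, $d=|z|$ equals $z$ or $-z$. We have
\[
z=UU'-U_*U_*'=U_*(U'-U_*')+U'(U-U_*).
\]
Hence
\[
d=\lambda_cU_*\cL d+\frac{sU'}H\,\bar d,\qquad\text{and}\qquad\frac{sU'}{H}=\frac{sy}{UH}\ge q
\]
for a constant $q\in(0,1)$. Suppose that $d\not\equiv0$. At a zero of $d$ in $(0,\infty)$, both terms on the right would be nonnegative and at least one would be positive. So $d>0$ on $(0,\infty)$.

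Let $\cT=\cT_{\lambda_cU_*,q}$, so that $\cT d\ge0$. Choose $\nu<\rho$ so close to $\rho$ that $\ell(\nu)/\ell(\rho)+q/(1+\nu)>1$. Then $\cT B_\nu<0$ on some interval $(0,s_0]$. Choose $c>0$ with $cB_\nu\le d$ on $[s_0,\infty)$. Lemma \ref{lem:max} gives $d\ge cB_\nu$ everywhere. This contradicts $d(s)=O(s^\rho)$ as $s\to0$.
\end{proof}

\subsection{The linearized operator}\label{sec:lin}

For $(y_1,U_1)=(y_2,U_2)=(y_*,U_*)$, the operator in \eqref{eq:diffprofile} is $\cT_*=\cT_{\lambda_cU_*,\omega}$. By \eqref{eq:L},
\[
\cT_*s^\nu=(1-\Lambda(\nu))s^\nu,\qquad\Lambda(\nu)=\frac{\ell(\nu)}{\ell(\rho)}+\frac\omega{1+\nu},\qquad-1<\operatorname{Re}\nu<\omega .
\]
The function $\ell(\nu)$ is a positive multiple of $\int_0^\infty((1+t)^\nu-1)t^{-1-\omega}dt$. So $\Lambda$ is strictly convex on $(-1,\omega)$. Also $\Lambda(0)=\omega<1$ and $\Lambda(\rho)=\frac32$. Hence $\Lambda=1$ has exactly one root $\kappa$ in $[0,\omega)$. It lies in $(0,\rho)$, and $\Lambda'(\kappa)>0$.

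Put $\sigma=\rho-\kappa$. The equation $\Lambda(\kappa)=1$ reads
\[
\ell(\rho)=\frac{(1+\kappa)\,\ell(\kappa)}{1+\kappa-\omega}=-\frac{\Gamma(\sigma-\omega)}{\Gamma(\sigma-2\omega)} .
\]
Since $2\ell(\rho)=-\Gamma(-\omega)/\Gamma(-2\omega)$, this is \eqref{eq:sigma}.

\begin{lem}[Inverting the linearized operator]\label{lem:green}
Let $g=1/\Lambda'(\kappa)$. There is a function $J$ with $\int_0^\infty|J(x)|x^{\nu-1}dx<\infty$ for all $\nu\in[0,\omega)$ such that the following holds. Let $u$ be smooth on $(0,\infty)$, let $f=\cT_*u$, and write $\mathcal Jf(s)=\int_0^\infty J(x)f(sx)\,dx/x$.
\begin{enumerate}[\upshape(a)]
\item If $u$ and $f$ are bounded, then $u(s)=gs^\kappa\int_s^\infty f(t)t^{-\kappa-1}dt+\mathcal Jf(s)$.
\item If $|u(s)|+|f(s)|\le Cs^\rho$, then $u(s)=-gs^\kappa\int_0^sf(t)t^{-\kappa-1}dt+\mathcal Jf(s)$.
\end{enumerate}
\end{lem}

\begin{proof}
The Beta integral gives
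\[
\frac{\ell(\nu)}{\nu}=\frac1{\Gamma(1-\omega)}\int_0^1x^{\omega-\nu-1}(1-x)^{-\omega}dx .
\]
Expanding $(1-x)^{-\omega}$, we obtain numbers $w_j>0$ with
\[
\frac{\Lambda(\nu)-1}{\nu}=\sum_{j\ge0}\frac{w_j}{\omega+j-\nu}-\frac{1-\omega}{\nu}-\frac{\omega}{1+\nu}.
\]
The imaginary part of every term has the sign of $\operatorname{Im}\nu$. So all zeros of $1-\Lambda$ are real. Consequently
\[
\hat J(\nu)=\frac1{1-\Lambda(\nu)}-\frac g{\kappa-\nu}
\]
is holomorphic in a strip $-\nu_1<\operatorname{Re}\nu<\omega$, for some $\nu_1>0$.

By Stirling's formula, $|1-\Lambda(\nu)|\asymp|\operatorname{Im}\nu|^\omega$ for large $|\operatorname{Im}\nu|$, uniformly on closed substrips. As $\omega>\frac12$, the function $\hat J$ is square integrable on vertical lines, locally uniformly in the line. By the Paley--Wiener theorem, $\hat J$ is the Mellin transform of a function $J$ with $\int|J(x)|^2x^{2\nu-1}dx<\infty$ for all $\nu\in(-\nu_1,\omega)$. Cauchy--Schwarz, with nearby values of $\nu$, gives the stated integrability.

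Let $\nu_0=0$ in (a) and $\nu_0=\rho$ in (b). Divide $u$ and $f$ by $s^{\nu_0}$ and pass to the variable $\log s$. Both become bounded functions, and $\cT_*$ becomes the Fourier multiplier $1-\Lambda(\nu_0+i\tau)$. This multiplier and its reciprocal are smooth, with polynomially bounded derivatives. So we may divide by it in the space of tempered distributions. On the line $\operatorname{Re}\nu=\nu_0$, the reciprocal is the Mellin transform of $J(x)+gx^{-\kappa}\mathbf 1_{\{x>1\}}$ in case (a), and of $J(x)-gx^{-\kappa}\mathbf 1_{\{x<1\}}$ in case (b). This gives the two formulas.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crit}]
By Lemmas \ref{lem:phases} and \ref{lem:compact} and Proposition \ref{prop:liouville}, every subsequential limit of $r^{-\rho}y_c(r\cdot)$ as $r\to0$ equals $y_*$. So $z=y_c-y_*$ is $o(s^\rho)$ as $s\to0$. It is also $O(s^\rho)$ on $(0,\infty)$.

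Since $U_*U_*'=y_*$, we have $f:=\cT_*z=y_c-U_*U_c'-\omega\bar z$. By \eqref{eq:expand} and $y_*=2\omega\bar y_*$, as $s\to0$,
\[
f=y_c\Big(1-(1+\bar z/\bar y_*)^{-1/2}\Big)-\omega\bar z+O(s^\omega)=o(1)\,\bar z+O(s^\omega).
\]
Also $|f|\le Cs^\rho$ on $(0,\infty)$. Hence for every $\eta>0$ we have $|f|\le\eta|\bar z|+C_\eta s^\nu$ on $(0,\infty)$.

For $t>0$, the number $Q_t=\sup_s|z(s)|/(s^\nu+ts^\rho)$ is finite, and $|\bar z|\le Q_t(s^\nu+ts^\rho)$. Both $\rho$ and $\nu$ lie in $(\kappa,\omega)$. So Lemma \ref{lem:green}(b) gives $Q_t\le C(\eta Q_t+C_\eta)$, with $C$ independent of $t$ and $\eta$. Take $\eta=1/(2C)$, and let $t\downarrow0$.
\end{proof}

\section{Near-critical behavior and the critical exponents}\label{sec:near}

In this section we prove Theorem \ref{thm:exp}. Fix $\delta$ with $0<2\delta<\min\{\kappa,\sigma,1-\omega\}$. For small $\eps=\lambda-\lambda_c\ne0$, put
\[
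z=y_\lambda-y_c,\qquad u_\lambda=z/\eps .
\]

\begin{prop}[Response to a change of parameter]\label{prop:response}
Let $r=|\eps|^{1/\sigma}$.
\begin{enumerate}[\upshape(a)]
\item $0\le u_\lambda(s)\le C(r+s)^\kappa$ for all $s>0$.
\item There is $b>0$ such that $\limsup_{\lambda\to\lambda_c}|(rs)^{-\kappa}u_\lambda(rs)-b|\le Cs^{-\delta}$ for every $s\ge1$.
\end{enumerate}
\end{prop}

We first show how this implies the theorem.

\begin{proof}[Proof of Theorem \ref{thm:exp} subject to Proposition \ref{prop:response}]
Let $\lambda\to\lambda_c$ from one side, and let $\pm$ be the sign of $\eps$. By Proposition \ref{prop:response}(a), $\theta(\lambda)=|z(0+)|\le Cr^\rho$. So Lemma \ref{lem:compact} applies. Let $(y,U)$ be a subsequential limit. We have
\[
r^{-\rho}y_\lambda(rs)=r^{-\rho}y_c(rs)\pm r^{-\kappa}u_\lambda(rs).
\]
Propositions \ref{prop:crit} and \ref{prop:response} therefore give
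\begin{equation}\label{eq:inner}
\pm(y-y_*)\ge0,\qquad\pm(y-y_*)(s)\sim bs^\kappa\quad(s\to\infty).
\end{equation}

\emph{Behavior at zero.} Rescale Lemma \ref{lem:apriori}(b) and (c), and let first $\lambda\to\lambda_c$ and then $s\to0$. Along the subsequence, this gives
\begin{equation}\label{eq:zero}
r^{-\rho}\theta(\lambda)\to y(0+),\qquad r^{1-\omega}v(\lambda)\to U'(0+)\in(0,\infty].
\end{equation}
It also gives, for all $s>0$,
\[
\sqrt{y(s)}\le\sqrt{y(0+)}+Cs^{\rho/2},\qquad\frac1{U'(s)}\le\frac1{U'(0+)}+Cs^{1-\omega}.
\]
For the sign $+$, if $y(0+)=0$, then $y_*\le y\le Cs^\rho$. For the sign $-$, if $U'(0+)=\infty$, then $cs^\rho\le UU'=y\le y_*$. In either case Proposition \ref{prop:liouville} would give $y=y_*$, contrary to \eqref{eq:inner}. So $y(0+)>0$ for the sign $+$, and $U'(0+)<\infty$ for the sign $-$.

\emph{Uniqueness of the limit.} Let $y_1,y_2$ be two profiles with these properties and the same sign. For $t>1$, the function $y_2^t(s)=t^{-\rho}y_2(ts)$ defines a profile that satisfies \eqref{eq:inner} with $bt^{-\sigma}$ in place of $b$. Hence $d=\pm(y_1-y_2^t)$ is positive for large $s$. It solves \eqref{eq:diffprofile}. The corresponding $H$ is analytic, concave and not linear, so $p<1$.

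For the sign $-$ we have $d(0+)=0$. For the sign $+$ we have $H\asymp s^{1/2}+s^\omega$, so $\sup p<1$ by \eqref{eq:p0}. In both cases Lemma \ref{lem:max} gives $d\ge0$. Letting $t\downarrow1$, and then exchanging $y_1$ and $y_2$, we get $y_1=y_2$.

\emph{Conclusion.} Thus the rescaled solutions converge to a profile $(y_\pm,U_\pm)$ without passing to subsequences. By \eqref{eq:zero} and \eqref{eq:chi},
\[
\theta(\lambda_c+\eps)\sim y_+(0+)\,\eps^{\rho/\sigma},\qquad \chi(\lambda_c-\eps)\sim U_-'(0+)^2\,\eps^{-(2-2\omega)/\sigma}\qquad(\eps\downarrow0).
\]
This is (a). It shows that every critical parameter has subcritical parameters immediately to its left, and supercritical parameters immediately to its right. The critical set is compact by Lemma \ref{lem:phases}, so it is finite. An interval between two consecutive critical parameters would be covered by two disjoint open sets and would meet both, which is impossible. So $\lambda_c$ is unique, and it separates the two phases.

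Part (b) follows from $y_c\sim\omega A^2s^\rho$ and Karamata's Tauberian theorem \cite[Corollary 8.1.7]{BGT}, which gives $\sum_{j\ge k}jc_j\sim\omega A^2k^{-\rho}/\Gamma(1-\rho)$.

For (c), note that $\xi=1/r$. The Bernstein function $r^{-\rho}y_\lambda(r\cdot)$ has measure $x\cdot\xi^{2\omega}\sum_kc_k\delta_{k/\xi}(dx)$. The continuity theorem gives vague convergence. The limit is nonzero because $y_\pm\sim y_*$ at infinity. Finally, $(\lambda_c^2y_\pm,\lambda_cU_\pm)$ solves the profile equations with $\lambda_c$ replaced by $1$, and the rescaling $y\mapsto y^t$ sets the coefficient of $s^\kappa$ to $1$. The uniqueness just proved shows that the resulting profiles depend only on $\omega$.
\end{proof}

\subsection{The equation for the difference}

Define
\[
H(s)=\int_0^1\partial_xF\big(s,(1-t)U_c(s)+tU_\lambda(s)\big)\,dt,\qquad p=\frac{sH'}H,\qquad \mathsf e=\frac{HU_\lambda'}{\lambda},\qquad \cT=\cT_{\lambda_cH,p}.
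\]
Here $\partial_xF(s,x)$ equals $1-e^{-s-x}$ for \eqref{eq:N}, and $x$ for \eqref{eq:S}. In both cases $H$ is increasing and concave, with $H(0+)=0$. We write $H_c,p_c,\mathsf e_c,\cT_c$ for these objects when $\lambda=\lambda_c$. Throughout, $\theta=\theta(\lambda)$.

\begin{lem}[Basic bounds]\label{lem:diff}
We have $\cT u_\lambda=\mathsf e$. Uniformly for $\lambda$ near $\lambda_c$,
\[
H\asymp\min\{1,s^\omega+\sqrt{\theta s}\},\quad p\le p_0<1,\quad 0<\mathsf e\le C\min\{\theta+s^\rho,e^{-s}\},\quad0\le u_\lambda\le Ce^{-s/2}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:main}, $s\bar z=H\cdot(U_\lambda-U_c)$. Differentiate, and use $U_\lambda'-U_c'=\lambda_c\cL z+\eps U_\lambda'/\lambda$. This gives $\cT z=\eps\mathsf e$.

For $s\le1$ we have $H\asymp V_c+V_\lambda$, so the first estimate follows from Lemma \ref{lem:apriori}(a) and (b). For $s\ge1$ we have $H\asymp1$. Then \eqref{eq:p0} gives $p\le p_0<1$. For $s\le1$ we have $\mathsf e\le CHU_\lambda/s\le CH^2/s\le C(\theta+s^\rho)$. For $s\ge1$ we have $U_\lambda'+H'\le Ce^{-s}$. This bounds $\mathsf e$, and also gives $p\le Ce^{-s/2}$.

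Lemma \ref{lem:max} now gives $0\le u_\lambda\le C$. Therefore $\cT_{\lambda_cH,0}u_\lambda=\mathsf e+p\bar u_\lambda\le Ce^{-s/2}$. Since $\cT_{\lambda_cH,0}e^{-s/2}\ge e^{-s/2}$, a second application of Lemma \ref{lem:max} gives the last bound.
\end{proof}

\begin{lem}[Coefficients on intermediate scales]\label{lem:coeff}
Suppose that $0<r\le1$ and $|z(s)|\le Kr^\sigma(r+s)^\kappa$ for all $s>0$. Then $\theta\le Kr^\rho$, and for $r\le s\le1$,
\[
|H/U_*-1|+|p-\omega|\le C_K\,E(s),\qquad E(s):=s^{2\delta}+(r/s)^{2\delta}.
\]
\end{lem}

\begin{proof}
The first claim follows by letting $s\to0$. By Lemma \ref{lem:diff} the left side is bounded on $[r,1]$, so we may assume that $E(s)$ is small. The hypothesis and Proposition \ref{prop:crit} show that $y_\lambda/y_*$ and $\bar y_\lambda/\bar y_*$ equal $1+O(E)$. By \eqref{eq:expand}, so do $U_\lambda/U_*$ and $U_\lambda'/U_*'$. The same holds for $U_c$. Finally, $H$ and $H'$ agree with $(U_c+U_\lambda)/2$ and its derivative up to factors $1+O(s^{1-\omega})$.
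\end{proof}

\subsection{Upper bound on the response}

\begin{proof}[Proof of Proposition \ref{prop:response}(a)]
For this proof only, define $r>0$ by
\begin{equation}\label{eq:rdef}
\sup_{s>0}\frac{|z(s)|}{r^\sigma(r+s)^\kappa}=1 .
\end{equation}
This is possible because $z$ is bounded and $\cT z=\eps\mathsf e\ne0$. We have $r^\rho\le\|z\|_\infty\le C|\eps|$. So $r$ is small, and Lemma \ref{lem:coeff} applies with $K=1$. Consider
\[
W(s)=2s^\kappa+r^\delta s^{\kappa-\delta}-(s\wedge1)^{\kappa+\delta}.
\]
For $s\ge r$ we have $s^\kappa\le W\le3s^\kappa$ and $|W'|\le Cs^{\kappa-1}$.

Recall that $\Lambda(\kappa-\delta)<\Lambda(\kappa)=1<\Lambda(\kappa+\delta)$. For $r\le s\le\frac12$, the truncation at $1$ changes $\cT W$ by $O(s^\omega)=O(s^{\kappa+2\delta})$. Lemma \ref{lem:coeff} therefore gives
\[
\cT W(s)\ge s^\kappa\Big[c\big((r/s)^\delta+s^\delta\big)-CE(s)\Big],\qquad r\le s\le\tfrac12 .
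\]
So there is a constant $L$ such that $\cT W\ge cs^{\kappa+\delta}$ on $[Lr,1/L]$.

Let $\tilde W(s)=W(s\vee r)$. For $s\ge r$, the functions $\cT\tilde W$ and $\cT W$ differ only through the averaging term, hence by $O(r^\kappa)$. For $s\le Lr$ we have $H\le Cr^\omega$ and $|\cL\tilde W|\le Cr^{\kappa-\omega}$, so $|\cT\tilde W|\le Cr^\kappa$. Also $\cT1\ge1-p_0$. Thus, for a large constant $D$, the function $B=\tilde W+Dr^\kappa$ satisfies
\[
B\asymp(r+s)^\kappa,\qquad \cT B\ge c(r^\kappa+s^{\kappa+\delta})\ge c'\mathsf e\quad\text{on }(0,1/L].
\]
On $[1/L,\infty)$ we have $u_\lambda\le CB$ by Lemma \ref{lem:diff}. Lemma \ref{lem:max} gives $u_\lambda\le C(r+s)^\kappa$ everywhere. Inserting this in \eqref{eq:rdef} gives $r^\sigma\le C|\eps|$, which proves the claim.
\end{proof}

\subsection{Sharp asymptotics of the response}

\begin{proof}[Proof of Proposition \ref{prop:response}(b)]
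Now $r=|\eps|^{1/\sigma}$ and $u=u_\lambda$. By part (a), Lemma \ref{lem:coeff} applies with this $r$.

\emph{Step 1: the amplitude is almost constant between the scales $r$ and $1$.} Eliminating $\cL u$ by means of $\cT u=\mathsf e$, we find
\[
f:=\cT_*u=\Big(1-\frac{U_*}H\Big)u+\Big(\frac{pU_*}H-\omega\Big)\bar u+\frac{U_*U_\lambda'}{\lambda}.
\]
For $s\le1$ we have $U_*/H\le C$, and the last term is at most $C(\theta+s^\rho)$. Hence $|f|\le Cr^\kappa$ on $(0,r]$, and $|f|\le Cs^\kappa E(s)$ on $[r,1]$. On $[1,\infty)$ we have $|f|\le C$, since $u$, $p$ and $U'_\lambda$ decay exponentially. So $f$ is bounded, and
\[
|f(s)|\le C\big(r^\kappa+r^\delta s^{\kappa-\delta}+s^{\kappa+\delta}\big),\qquad s>0 .
\]
The function $\mathcal Jf$ obeys the same bound. Lemma \ref{lem:green}(a) gives
\begin{equation}\label{eq:match}
\big|s^{-\kappa}u_\lambda(s)-t^{-\kappa}u_\lambda(t)\big|\le C\big((r/s)^\delta+t^\delta\big),\qquad r\le s\le t\le1 .
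\end{equation}

\emph{Step 2: convergence on fixed scales.} In the same way,
\[
\cT_cu=\Big(1-\frac{H_c}H\Big)u+\Big(\frac{pH_c}H-p_c\Big)\bar u+\frac{H_c}H\,\mathsf e .
\]
As $\lambda\to\lambda_c$, this converges to $\mathsf e_c$ on compact subsets of $(0,\infty)$, uniformly, by Proposition \ref{prop:exist}. We have $H_c\le CH$. So all the terms, and $\mathsf e_c$, are $O((r+s)^\kappa)$ near zero and $O(e^{-s/2})$ near infinity. Hence $\cT_cu_\lambda\to\mathsf e_c$ uniformly on $(0,\infty)$.

By the last part of Lemma \ref{lem:max}, $u_\lambda$ is Cauchy in the supremum norm as $\lambda\to\lambda_c$. Call the limit $u_c$. Letting $\lambda\to\lambda_c$ in \eqref{eq:match} shows that there is $b\ge0$ with
\begin{equation}\label{eq:outer}
|t^{-\kappa}u_c(t)-b|\le Ct^\delta,\qquad0<t\le1 .
\end{equation}
Apply \eqref{eq:match} with $rs$ in place of $s$. Let $\lambda\to\lambda_c$ and then $t\to0$. This gives the estimate in (b).

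\emph{Step 3: the amplitude is positive.} Let $\nu=\kappa+\delta/2$, and recall \eqref{eq:Bnu}. As $s\to0$ we have $H_c/U_*\to1$ and $p_c\to\omega$. Since $\Lambda(\nu)>1$, it follows that $\cT_cB_\nu<0$ near zero. Also $\cT_cB_\nu\le0$ on $[2,\infty)$. On the remaining compact interval, $\cT_cB_\nu$ is bounded and $\mathsf e_c$ is bounded away from zero. So $\cT_c(cB_\nu)\le\mathsf e_c$ for some $c>0$.

For every $\eta>0$, Step 2 gives $\cT_c(u_\lambda-cB_\nu+\eta)\ge0$ when $\lambda$ is close enough to $\lambda_c$. Lemma \ref{lem:max} then yields $u_c\ge cB_\nu$. If $b=0$, then \eqref{eq:outer} gives $u_c(t)=O(t^{\kappa+\delta})$, a contradiction. So $b>0$.
\end{proof}

\section{Asymptotics of the maximal component}\label{sec:graph}

We now return to the network and prove Theorems \ref{thm:lln} and \ref{thm:window}. In this section $(c_k)$ solves \eqref{eq:N}, and constants are uniform for $\lambda$ in compact subsets of $(0,\infty)$. We write $b_k=c_k+a_k$ and $P=1/(1-\omega)>2$. Setting $x=1$ in \eqref{eq:N} gives $\sum_kb_k=1$, and hence $\sum_kc_k=1-m$.

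\subsection{Comparison with a Poisson field}

Let $\bN(n)=(N_k(n))_{k\ge1}$. Let $\Pi_n$ be the law of a sequence $\bl=(l_k)_{k\ge1}$ of independent Poisson$(nc_k)$ variables. Define
\[
Q(\bl)=\sum_kk^{2\omega}l_k,\qquad\cE_n=\sum_{j=1}^n\frac{Q(\bN(j))}{j^2}.
\]
Since $Q(\bN(j))\le j^{2\omega}$, the increments of $\cE_n$ are at most $1$, and $\cE_n\le Cn^\rho$.

\begin{prop}[Poisson comparison]\label{prop:poisson}
There is $C_0$ such that, for all $n\ge1$, $x\ge0$ and sets $S$ of sequences,
\[
\pr(\bN(n)\in S,\ \cE_n\le x)\le C_0e^{C_0x}\,\Pi_n(S).
\]
\end{prop}

\begin{proof}
Let $\mathsf P_n$ be the transition kernel from $\bN(n)$ to $\bN(n+1)$. We show that, if $\sum_kkl_k=n+1$, then
\begin{equation}\label{eq:super}
\sum_{\bl'}\Pi_n(\bl')\,\mathsf P_n(\bl',\bl)\le\Pi_{n+1}(\bl)\,e^{CQ(\bl)/(n+1)^2}.
\end{equation}
Since $\Pi_1(\bN(1))\ge c$, induction then gives $\E[e^{-C\cE_n}\mathbf 1_{\{\bN(n)=\bl\}}]\le C'\,\Pi_n(\bl)$, which implies the proposition.

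Write $|\bl|=\sum_kl_k$ and $w(\bl)=\lambda\sum_kk^\omega l_k$. Suppose that the new vertex lies in a component of size $k$, formed by joining $j_i$ components of size $i$ for each $i$. Then $\sum_iij_i=k-1$. Let $\bl^-$ be $\bl$ with $l_k$ reduced by one, so that $\bl'=\bl^-+\mathbf j$. By \eqref{eq:model}, this transition has probability at most
\[
e^{-w(\bl^-)/n}\prod_i\binom{l_i^-+j_i}{j_i}\Big(\frac{\lambda i^\omega}n\Big)^{j_i}.
\]
Multiplying by $\Pi_n(\bl^-+\mathbf j)$ gives $\Pi_n(\bl^-)\,e^{-w(\bl^-)/n}\prod_ia_i^{j_i}/j_i!$. By \eqref{eq:N}, the sum of the last product over $\mathbf j$ is $e^mb_k$. Also $\Pi_n(\bl^-)=\Pi_n(\bl)\,l_k/(nc_k)$ and $b_k/c_k=1+\lambda k^\omega$. So the left side of \eqref{eq:super} is at most
\[
\Pi_n(\bl)\,e^{m-w(\bl)/n}\sum_k\frac{l_k}n(1+\lambda k^\omega)e^{\lambda k^\omega/n}
\le\Pi_n(\bl)\,e^{m-w(\bl)/n}\Big(\frac{|\bl|+w(\bl)}n+\frac{CQ(\bl)}{n^2}\Big).
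\]
Using $t\le e^{t-1}$, this is at most $\Pi_n(\bl)\exp(m-1+|\bl|/n+CQ(\bl)/n^2)$. On the other hand,
\[
\frac{\Pi_{n+1}(\bl)}{\Pi_n(\bl)}=e^{m-1}\Big(1+\frac1n\Big)^{|\bl|}\ge\exp\Big(m-1+\frac{|\bl|}n-\frac{|\bl|}{2n^2}\Big).
\]
Since $|\bl|\le Q(\bl)$, we obtain \eqref{eq:super}.
\end{proof}

\subsection{The mass in large components}

Let $R_L(j)=j-\sum_{k\le L}kN_k(j)$. This is the number of vertices of $G_j$ in components of size greater than $L$. Put
\[
\tau(L)=\sqrt\theta\,L^{-\rho/2}+L^{-\rho},\qquad x_n=K\big((\log n)^P+\theta^{2\omega}n^\rho\big),
\]
where $K\ge1$ is a large constant.

\begin{prop}[Bootstrapping the comparison]\label{prop:boot}
There are $K$ and $C_1$ such that the following holds for all large $n$, with probability at least $1-n^{-2}$. We have $\cE_n\le x_n$, and
\begin{equation}\label{eq:RL}
|R_L(j)-\theta j|\le C_1\big(j\tau(L)+Lx_n\big)\qquad\text{for all }j,L\in[n].
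\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem:apriori}(b),
\[
\sum_{k>L}kc_k+\frac1L\sum_{k\le L}k^2c_k\le C\big(y(1/L)-\theta\big)\le C\tau(L).
\]
Under $\Pi_j$, the variable $R=j-\sum_{k\le L}kl_k$ therefore has mean $\theta j+O(j\tau(L))$. Since $e^t-1-t\le t^2$ for $|t|\le1$, it also satisfies
\[
\log\E\,e^{\pm(R-\E R)/L}\le jL^{-2}\sum_{k\le L}k^2c_k\le Cj\tau(L)/L .
\]
So there is $C_1$, independent of $K$, such that $R$ violates the bound in \eqref{eq:RL} with $\Pi_j$-probability at most $2e^{-(C_0+1)x_n}$. Proposition \ref{prop:poisson} and a union bound give an exceptional event of probability at most $2C_0n^2e^{-x_n}\le n^{-2}$. Outside it, \eqref{eq:RL} holds for all $L\in[n]$ and all $j\le n$ with $\cE_j\le x_n$.

It remains to show that $\cE_n\le x_n$ outside this event. Suppose that $\cE_j\le x_n$, and let $i\le j$. We claim that
\begin{equation}\label{eq:Q}
Q(\bN(i))\le C\big(i\log n+ix_n^\rho+(\theta i)^{2\omega}\big).
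\end{equation}
If $i\le x_n$, this follows from $Q(\bN(i))\le i^{2\omega}$. Otherwise, let $L_0$ be the largest power of two with $L_0^{2\omega}\le i/x_n$. For $L\le L_0$, \eqref{eq:RL} gives $R_L(i)\le C(\theta i+iL^{-\rho})$. Splitting the component sizes dyadically, we get
\[
Q(\bN(i))\le i+2\sum_{L=1,2,4,\dots,L_0/2}L^\rho R_L(i)+R_{L_0}(i)^{2\omega}
\le C\big(i\log n+\theta iL_0^\rho+(\theta i)^{2\omega}+ix_n^\rho\big).
\]
As $\theta iL_0^\rho\le(\theta i)^{2\omega}+L_0^{2\omega}$ and $L_0^{2\omega}\le i$, this proves \eqref{eq:Q}.

Summing \eqref{eq:Q} gives
\[
\cE_j\le C\big((\log n)^2+x_n^\rho\log n+\theta^{2\omega}n^\rho\big),
\]
with $C$ independent of $K$. We have $x_n^{1-\rho}\ge K^{1-\rho}(\log n)^2$. So the right side is at most $x_n-1$ when $K$ is large. Hence $\cE_{j+1}\le x_n$, and induction from $\cE_1=1$ completes the proof.
\end{proof}

\subsection{Large components merge into one}

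\begin{prop}[The giant component]\label{prop:giant}
Let $\lambda=\lambda_n$ stay in a compact subset of $(0,\infty)$. Suppose that $\theta=\theta(\lambda_n)$ satisfies $\theta n\ge n^{1/(2\omega)+\eta}$ for some $\eta>0$. Then $\Cmax/(\theta n)\to1$ in probability, and the second largest component has size $\op(\theta n)$.
\end{prop}

\begin{proof}
Let $M_n=n\theta^{2\omega/\rho}$. The hypothesis gives $M_n\ge n^{\eta}$, so $x_n=K((\log n)^P+M_n^\rho)=o(M_n)$. Fix a large constant $D$, and let $L=\lceil D\theta^{-1/\rho}\rceil$. Then $Lx_n=o(\theta n)$ and $\tau(L)\le2D^{-\rho/2}\theta$. By Proposition \ref{prop:boot}, for large $n$, with probability at least $1-n^{-2}$,
\begin{equation}\label{eq:mass}
\max_{j\le n}|R_L(j)-\theta j|\le CD^{-\rho/2}\theta n .
\end{equation}
In particular $\E R_L(n)\le C\theta n$. The two largest components of $G_n$ have total size at most $R_L(n)+2L$. So it suffices to bound $\Cmax$ from below.

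Put $\alpha=\rho/2$, and define
\[
\psi(x)=(x-L^\alpha x^{1-\alpha})_+,\qquad Z_j=\sum_k\psi(k)N_k(j)\le R_L(j).
\]
The function $\psi$ is convex and nondecreasing, with $\psi(0)=0$. It is therefore superadditive, and $Z_j$ is nondecreasing in $j$.

Consider two components of $G_j$, $j<n$, with sizes $x\ge x'>L$. The next vertex joins exactly these two with probability at least $c(xx')^\omega/n^2$. In that case $Z_j$ increases by at least
\[
L^\alpha\big(x^{1-\alpha}+x'^{\,1-\alpha}-(x+x')^{1-\alpha}\big)\ge\alpha L^\alpha x'^{\,1-\alpha}.
\]
Let $X_1\ge\dots\ge X_N$ be the component sizes of $G_j$ that exceed $L$, and let $\Delta_j=\sum_{i\ge2}X_i$. Since $2\omega+1-\alpha=2+\alpha$,
\[
\E[Z_{j+1}-Z_j\mid G_j]\ge\frac{cL^\alpha}{n^2}\,\Sigma,\qquad \Sigma=\sum_{i=2}^N(i-1)X_i^{2+\alpha}.
\]
If $N\ge2$, H\"older's inequality and $N-1\le\Delta_j/L$ give
\[
\Delta_j^{2+\alpha}\le\Sigma\,\Big(\sum_{i=1}^{N-1}i^{-1/(1+\alpha)}\Big)^{1+\alpha}\le C\,\Sigma\,(\Delta_j/L)^\alpha .
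\]
So the conditional increment is always at least $cL^\rho\Delta_j^2/n^2$. Summing over $j$, we obtain
\[
\sum_{j<n}\E\Delta_j^2\le Cn^2L^{-\rho}\,\E R_L(n)\le CD^{-\rho}\theta^2n^3 .
\]
Hence some $j\in[(1-D^{-\rho/2})n,n)$ has $\E\Delta_j^2\le CD^{-\rho/2}(\theta n)^2$. Now $\Cmax\ge R_L(j)-\Delta_j$. Use \eqref{eq:mass} and Markov's inequality, and let first $n\to\infty$ and then $D\to\infty$.
\end{proof}

\subsection{Subcritical tails}

\begin{lem}[Stretched exponential decay]\label{lem:tail}
If $\lambda<\lambda_c$, then $\sum_{j\ge k}c_j\le Cv\exp(-ck^{1-\omega}/v)$ for all $k\ge1$.
\end{lem}

\begin{proof}
Differentiating \eqref{eq:N} gives $kb_k=b_k+\sum_{i+j=k}ia_ib_j$. In particular $\sum_kkb_k=v$. Fix $s>0$ and an integer $l\ge1$. Multiply this identity by $k^{l+1}e^{-sk}$ and sum over $k$. Using $kb_k=kc_k+ka_k$ and $\sum_jb_j=1$, we get
\[
\sum_kk^{l+2}c_ke^{-sk}\le\sum_kk^{l+1}b_ke^{-sk}+\sum_{i,j}ia_ib_j\big[(i+j)^{l+1}-i^{l+1}\big]e^{-s(i+j)} .
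\]
Let $\mathfrak m_t$ be the $t$th moment of the probability distribution proportional to $kb_ke^{-sk}$. The normalizing constant is at most $v$, and $v\ge1$. We have $a_k\le b_k\le Ck^\omega c_k$ and $\binom{l+1}i\le(l+1)\binom li$ for $i\le l$. With Jensen's inequality, the last display gives
\[
\mathfrak m_l^{1+1/(Pl)}\le \mathfrak m_{l+1-\omega}\le Cvl\sum_{i=0}^l\binom li\mathfrak m_i\mathfrak m_{l-i}.
\]

We show by induction that $\mathfrak m_l\le Y_l:=((Dv)^l\,l!)^P$ for a large constant $D$. Since $P>2$, the terms with $0<i<l$ contribute at most $Y_l\sum_{0<i<l}\binom li^{1-P}\le Y_l$ to the sum. If $\mathfrak m_l>Y_l$, it follows that
\[
Dv\,(l!)^{1/l}<\mathfrak m_l^{1/(Pl)}\le3Cvl .
\]
This is false for $D=3eC$. Letting $s\downarrow0$ and using Markov's inequality, we get $\sum_{j\ge k}jb_j\le v(Dvl)^{Pl}k^{-l}$. Take $l=\lfloor k^{1-\omega}/(eDv)\rfloor$. If this is zero, the claim is trivial.
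\end{proof}

Suppose that $\lambda<\lambda_c$ and $v\le n$, and let $L_n=(v(\log n)^{P+1})^P$. By Lemma \ref{lem:tail}, the $\Pi_n$-probability that $l_k>0$ for some $k\ge L_n$ is at most $Cn^2\exp(-c(\log n)^{P+1})$. Since $\theta=0$, we have $x_n=K(\log n)^P$. So Propositions \ref{prop:poisson} and \ref{prop:boot} give, for large $n$,
\begin{equation}\label{eq:submax}
\pr(\Cmax\ge L_n)\le2n^{-2}.
\end{equation}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:lln}]
(a) For $\eta>0$ we have $\Pi_n(|l_k-nc_k|>\eta n)\le2e^{-cn}$. Also $\cE_n\le Cn^\rho=o(n)$. Proposition \ref{prop:poisson} and the Borel--Cantelli lemma give $N_k(n)/n\to c_k$ almost surely. If $\theta>0$, apply Proposition \ref{prop:giant}. If $\theta=0$, use $\Cmax\le L+R_L(n)$ and $R_L(n)/n\to\sum_{k>L}kc_k$, and let $L\to\infty$.

(b) The bound on $\Cmax$ follows from \eqref{eq:submax} and the Borel--Cantelli lemma. For $\eta\in(0,1)$, a Chernoff bound gives
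\[
\Pi_n\Big(\Big|\sum_{k\le L_n}k^2(l_k-nc_k)\Big|>\eta n\Big)\le2\exp(-c\eta^2n/L_n^4).
\]
Both $L_n$ and $x_n$ are polylogarithmic. By Propositions \ref{prop:poisson} and \ref{prop:boot}, the corresponding probabilities for $\bN(n)$ are summable. Since eventually no component has size $L_n$ or more, the susceptibility converges to $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:window}]
Let $\xi=|\eps_n|^{-1/\sigma}\in(0,\infty]$. In case (c), Theorem \ref{thm:exp}(a) gives $\theta n\sim C_+\eps_n^\beta n\ge cn^{1/(2\omega)+\eta\beta}$. So Proposition \ref{prop:giant} applies and proves (c).

In cases (a) and (b) we have $\theta\le n^{-\rho/(2\omega)+o(1)}$, and therefore $x_n=n^{o(1)}$.

\emph{Upper bounds.} In case (a), $v\asymp\xi^{1-\omega}$ by \eqref{eq:chi} and Theorem \ref{thm:exp}(a). So $L_n=\xi n^{o(1)}$, and \eqref{eq:submax} is the required bound. In case (b), take $L=\lceil n^{1/(2\omega)}\rceil$ in \eqref{eq:RL}. With high probability, $\Cmax\le L+R_L(n)\le n^{1/(2\omega)+o(1)}$.

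\emph{Lower bounds.} Let $\xi'=\min\{\xi,n^{1/(2\omega)}\}$. In case (a) $\xi'=\xi$, and in case (b) $\xi'=n^{1/(2\omega)+o(1)}$. Fix $\eta'>0$ and put $L=\xi'n^{-\eta'}$. It suffices to show that $\Cmax\ge Ln^{-\eta'}$ with high probability. This is trivial along subsequences where $L$ is bounded, so assume that $L\to\infty$.

Since $L/\xi\to0$, Propositions \ref{prop:crit} and \ref{prop:response}(a) give $L^\rho y_\lambda(s/L)\to y_*(s)$ for every $s>0$. The measure of the Bernstein function $y_*$ has a positive density. By the continuity theorem, $\sum_{k\ge L}c_k\ge cL^{-2\omega}$ for large $n$. Therefore
\[
\Pi_n(l_k=0\text{ for all }k\ge L)\le\exp(-cnL^{-2\omega})\le\exp(-cn^{2\omega\eta'}).
\]
As $x_n=n^{o(1)}$, Propositions \ref{prop:poisson} and \ref{prop:boot} show that $\pr(\Cmax<L)\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ald97} D. Aldous, Brownian excursions, critical random graphs and the multiplicative coalescent, \emph{Ann. Probab.} 25 (1997), 812--854.

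\bibitem{Ald99} D. Aldous, Deterministic and stochastic models for coalescence (aggregation and coagulation): a review of the mean-field theory for probabilists, \emph{Bernoulli} 5 (1999), 3--48.

\bibitem{AKLP} L. Andreis, W. K\"onig, H. Langhammer and R. I. A. Patterson, Spatial particle processes with coagulation: Gibbs-measure approach, gelation, and Smoluchowski equation, \emph{Ann. Probab.} 54 (2026).

\bibitem{BBHR} S. Banerjee, S. Bhamidi, R. van der Hofstad and R. Ray, Non-equilibrium coagulation processes and subcritical percolation on evolving networks, arXiv:2512.15561 (2025).

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{BJR} B. Bollob\'as, S. Janson and O. Riordan, The phase transition in the uniformly grown random graph has infinite order, \emph{Random Structures Algorithms} 26 (2005), 1--36.

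\bibitem{BF} G. Breschi and M. A. Fontelos, Self-similar solutions of the second kind representing gelation in finite time for the Smoluchowski equation, \emph{Nonlinearity} 27 (2014).

\bibitem{CHKNS} D. S. Callaway, J. E. Hopcroft, J. M. Kleinberg, M. E. J. Newman and S. H. Strogatz, Are randomly grown graphs really random?, \emph{Phys. Rev. E} 64 (2001), 041902.

\bibitem{EMP} M. Escobedo, S. Mischler and B. Perthame, Gelation in coagulation and fragmentation models, \emph{Comm. Math. Phys.} 231 (2002), 157--188.

\bibitem{FLNV} M. A. Ferreira, J. Lukkarinen, A. Nota and J. J. L. Vel\'azquez, Stationary non-equilibrium solutions for coagulation systems, \emph{Arch. Ration. Mech. Anal.} 240 (2021); arXiv:1909.10608.

\bibitem{HEZ} E. M. Hendriks, M. H. Ernst and R. M. Ziff, Coagulation equations with gelation, \emph{J. Stat. Phys.} 31 (1983), 519--563.

\bibitem{HZ} E. M. Hendriks and R. M. Ziff, Coagulation in a continuously stirred tank reactor, \emph{J. Colloid Interface Sci.} 105 (1985).

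\bibitem{JMM} J. Jorritsma, P. Maillard and P. M\"orters, The critical percolation window in growing random graphs, arXiv:2512.18937 (2025).

\bibitem{KD} P. L. Krapivsky and B. Derrida, Universal properties of growing networks, \emph{Physica A} 340 (2004); arXiv:cond-mat/0408161.

\bibitem{KKP} A. Kuznetsov, A. E. Kyprianou and J. C. Pardo, Meromorphic L\'evy processes and their fluctuation identities, \emph{Ann. Appl. Probab.} 22 (2012), 1101--1135.

\bibitem{Lee} M. H. Lee, A survey of numerical solutions to the coagulation equation, \emph{J. Phys. A} 34 (2001), 10219--10241.

\bibitem{MP} G. Menon and R. L. Pego, Approach to self-similarity in Smoluchowski's coagulation equations, \emph{Comm. Pure Appl. Math.} 57 (2004), 1197--1232.

\bibitem{OSK} S. M. Oh, S.-W. Son and B. Kahng, Percolation transitions in growing networks under Achlioptas processes: analytic solutions, arXiv:2012.10749 (2020).

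\bibitem{Rez} F. Rezakhanlou, Gelation for Marcus--Lushnikov process, \emph{Ann. Probab.} 41 (2013); arXiv:1306.3334.

\bibitem{SSV} R. L. Schilling, R. Song and Z. Vondra\v cek, \emph{Bernstein Functions: Theory and Applications}, 2nd ed., De Gruyter, 2012.

\end{thebibliography}

\end{document}
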